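# Nodes and cusps of resultant curves by counting on vertical planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbach, Moroz and Pouget showed that, under generic assumptions, the singularities of the curve $\operatorname{Res}_z(P,Q)=0$ are given by the subresultant conditions $s_{11}=s_{10}=0$, $s_{22}\neq0$, and that the regular solutions are exactly the nodes and the ordinary cusps. We give a short geometric proof, which reads the tangents of the plane curve directly from the first subresultant. It uses nothing about subresultants beyond their definition. It also shows that one assumption of the regularity theorem can be dropped.

## 1 Introduction

Two generic surfaces $P(x,y,z)=0$ and $Q(x,y,z)=0$ meet along a smooth curve $\mathcal C_{P\cap Q}$. Its projection to the $(x,y)$-plane has equation $f=\operatorname{Res}_z(P,Q)=0$ and is usually singular. Certified Newton methods do not apply to the three equations $f=f_x=f_y=0$ in two unknowns. The main result of Imbach, Moroz and Pouget [IMP14, Theorems 1 and 2] replaces them by two equations, the coefficients of the first subresultant, and determines when the solutions are regular.

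**Contribution and overview.** We reprove both theorems from two facts.

1. The order of $f$ along a line through $p$ counts the intersections, above $p$, of $\mathcal C_{P\cap Q}$ with the vertical plane over that line.
2. The first subresultant defines a surface containing $\mathcal C_{P\cap Q}$. At the points of $\mathcal C_{P\cap Q}$ above a double point of $f$, this surface is smooth and its tangent plane is vertical.

The first fact locates the singularities (Section 2.1). Together they give the tangents at a double point, and with them its type (Section 2.2).

**Notations.** Let $P,Q\in\mathbb C[x,y,z]$ have degrees $m,n$ in $z$ and leading coefficients $L_P,L_Q$. We take $m,n\ge2$ and $m+n\ge5$, so that the second subresultant is defined (see Remark 6 for $m=n=2$). For $k=0,1,2$, let $M_k$ be the matrix whose rows are the coefficients of
$$z^{n-k-1}P,\dots,P,\quad z^{m-k-1}Q,\dots,Q$$
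on the monomials $z^{m+n-k-1},\dots,z,1$. For $j\le k$, let $s_{kj}$ be the determinant formed by the columns of degree greater than $k$ and the column of $z^j$. Then $f=s_{00}$, and the first subresultant is $S_1=s_{11}z+s_{10}$. A solution of $s_{11}=s_{10}=0$ is *regular* if the Jacobian matrix of this system is invertible there.

All statements concern one point $p\in\mathbb C^2$, which we translate to the origin. We name a line through $p$ by its equation, a nonzero linear form $\lambda(x,y)$ defined up to a scalar. Let $I(\lambda)\in\mathbb N\cup\{\infty\}$ be the order at $p$ of the restriction of $f$ to this line. The *multiplicity* $\operatorname{mult}_pf=\min_\lambda I(\lambda)$ is the lowest degree of a term of $f$, and $p$ is *singular* if it is at least $2$.

As in [IMP14], a singular point is a *node* if the Hessian of $f$ is nondegenerate there. It is an *ordinary cusp* if the Hessian is degenerate and $I(\lambda)\le3$ for every line. Both have multiplicity $2$: if the quadratic part of $f$ were zero, a line on which the cubic part vanishes would have $I(\lambda)\geq4$. At a point of multiplicity $2$, the *tangents* are the lines with $I(\lambda)>2$, that is, the linear factors of the quadratic part. Such a point is therefore

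- a node if and only if it has two distinct tangents;
- an ordinary cusp if and only if it has a single tangent $\lambda$ and $I(\lambda)=3$.

For real $f$ and $p$, testing only real lines gives the same notion of cusp, since a single tangent is real and a real cubic form vanishes on a real line.

**Previous and related work.** The only earlier proof we know is that of [IMP14], which credits Theorem 1 and the regularity of nodes to Recknagel [Rec13]. It imports four results on subresultants. Three come from [ElK03]: the chain rule, the gap structure theorem, and identities expressing $s_{22}^2P$ and $s_{22}^2Q$ through the first two subresultants. The fourth is a formula for the derivatives of the resultant [BM09]. The proof then treats the regularity of nodes and of cusps separately, and obtains the converse by expanding $f$ to third order. The proof below needs none of these four results, computes no derivative of $f$, and gives both implications at once. The later papers [IMP15, KLMP21] encode the singularities by a different system, in more variables.

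Our ingredients are classical. Lemma 3 is a small case of the usual link between subresultants, gcds and cofactors [ElK03]. Lemma 4 is the usual link between resultants and intersection numbers [Ful98, Chapter 1]. We prove both. Placing a space curve on a surface of degree one in $z$ goes back to Cayley's monoids. The description of the tangents of a projected curve by planes through the centre of projection is recalled in [Ded25, §B.2]. For rational plane curves, an analogue of the equality in (4) below is [BD12, Proposition 2.1].

## 2 The subresultant system

Write $\bar H=H(0,0,z)$ for the restriction of a polynomial $H$ to the vertical line over $p$. Let $G=\gcd(\bar P,\bar Q)$ and $d=\deg G$. The points of $\mathcal C_{P\cap Q}$ above $p$ are the points $q=(0,0,\gamma)$, where $\gamma$ is a complex root of $G$. We consider the following assumptions.

- $(A_1)$ The gradients of $P$ and $Q$ are independent at each such point $q$.
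- $(A_2)$ $d\le2$.
- $(A_3)$ $L_P(p)\ne0$ or $L_Q(p)\neq0$.

In [IMP14] they are imposed at every point of a box, and the conclusions hold in that box, so the pointwise statements below imply the original ones. We do not need $f$ to be square-free, nor the points with $d=2$ to be finite in number. Exchanging $P$ and $Q$ changes the subresultants only by signs, so under $(A_3)$ we always suppose $L_P(p)\neq0$.

### 2.1 Singularities via vertical planes

Let $S_{sing}$ be the set of singular points of $f$, and let $S_{sres}$ be the set where $s_{11}=s_{10}=0$ and $s_{22}\ne0$.

**Theorem 1.** *We have $S_{sres}\subset S_{sing}$. Conversely, a point of $S_{sing}$ at which $(A_1)$, $(A_2)$ and $(A_3)$ hold belongs to $S_{sres}$.*

We first fix the way intersections are counted.

**Definition 2.** Assume $(A_3)$. For a point $q=(0,0,\gamma)$ of $\mathcal C_{P\cap Q}$, let $e_q$ be the multiplicity of $\gamma$ as a root of $G$, so that $\sum_qe_q=d$. Set
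$$\mathcal O_q=\mathbb C[[x,y,z-\gamma]]/\langle P,Q\rangle,\qquad \nu_q(h)=\dim_{\mathbb C}\mathcal O_q/\langle h\rangle .$$

The quotient $\mathcal O_q/\langle x,y\rangle=\mathbb C[[z-\gamma]]/\langle G\rangle$ has dimension $e_q$, so $\nu_q(\lambda)\ge e_q$ for every linear form $\lambda(x,y)$.

Under $(A_1)$, the implicit function theorem gives $\mathcal O_q=\mathbb C[[t]]$, where $t$ is a parameter on the curve. Then $\nu_q$ is the order in $t$, and $\langle x,y\rangle=\langle t^{e_q}\rangle$. The coefficient of $t^{e_q}$ in $\lambda$ is thus a nonzero linear function of $\lambda$. Hence
$$\text{under }(A_1),\qquad \nu_q(\lambda)=e_q\ \text{ for all lines }\lambda\text{ except exactly one.}\tag{1}$$

Next we write $S_1$ in terms of $P$ and $Q$. Take the columns of $M_1$ of degree at least $2$, and append the column of polynomials $(z^{n-2}P,\dots,P,z^{m-2}Q,\dots,Q)^T$. By linearity in this last column, the determinant is $S_1$. Expanding along it gives
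$$S_1=UP+VQ,\qquad V=\pm L_P\,s_{22}\,z^{m-2}+\text{terms of lower degree in }z.\tag{2}$$
Indeed, once the row of $z^{m-2}Q$ is deleted, the only nonzero entry of the first column is $L_P$, and its minor is $s_{22}$.

**Lemma 3.** *The point $p$ is in $S_{sres}$ if and only if $(A_3)$ holds and $d=2$. In this case $\bar U$ and $\bar V$ have no common root.*

*Proof.* The nonzero entries in the first column of $M_2$ are among $L_P,L_Q$, so $s_{22}(p)\ne0$ implies $(A_3)$. We may thus assume $L_P(p)\neq0$ throughout. Write $\bar P=GP_1$ and $\bar Q=GQ_1$, with $\deg P_1=m-d$ and $\deg Q_1\le n-d$. Since $P_1$ and $Q_1$ are coprime,
$$A\bar P+B\bar Q=0\iff (A,B)=h\cdot(-Q_1,P_1)\ \text{ for some }h\in\mathbb C[z].\tag{3}$$

Let $p\in S_{sres}$. Then $d\le2$, since otherwise $(-Q_1,P_1)$ would give a linear relation between the rows of $M_2(p)$. By (2), $(\bar U,\bar V)$ satisfies (3) and $\deg\bar V=m-2$, so $h\ne0$ and $\deg h=d-2$. Hence $d=2$, the factor $h$ is constant, and $\bar U,\bar V$ are coprime.

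Conversely, let $d=2$. Any combination $A\bar P+B\bar Q$ of degree at most $1$ is zero, because $G$ divides it. In particular $\bar S_1=0$. If $s_{22}(p)$ were zero, there would be such a combination with $(A,B)\ne(0,0)$ and $\deg B<m-2=\deg P_1$, contradicting (3). ∎

**Lemma 4.** *Under $(A_3)$, every line $\lambda$ through $p$ satisfies $I(\lambda)=\sum_q\nu_q(\lambda)$.*

*Proof.* After a linear change of $x,y$, we have $\lambda=y$. Set $y=0$ and view $P,Q$ in $R[z]$, where $R=\mathbb C[[x]]$. Then $f(x,0)$ is the determinant of the map
$$R[z]_{<n}\oplus R[z]_{<m}\to R[z]_{<m+n},\qquad(A,B)\mapsto AP+BQ,$$
where subscripts bound the degrees. As $L_P$ is a unit of $R$, Euclidean division by $P$ identifies the cokernel with $E=R[z]/\langle P,Q\rangle$. The Smith normal form over $R$ then gives $I(y)=\dim_{\mathbb C}E$, both sides being possibly infinite.

An algebra that is a finite module over a complete Noetherian local ring is the product of its localizations at its maximal ideals, and these are complete [Eis95, Corollary 7.6]. The maximal ideals of $E$ are $\langle x,z-\gamma\rangle$ with $G(\gamma)=0$. So $E=\prod_q\mathcal O_q/\langle y\rangle$, and we take dimensions. ∎

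Summing $\nu_q(\lambda)\geq e_q$ over $q$, and using a line that avoids the finitely many exceptions in (1), we obtain under $(A_3)$
$$\operatorname{mult}_pf\ge d,\quad\text{with equality if }(A_1)\text{ holds.}\tag{4}$$

*Proof of Theorem 1.* If $p\in S_{sres}$, then $(A_3)$ holds and $d=2$ by Lemma 3, so $p$ is singular by (4). If $p$ is singular and the three assumptions hold, then $d\ge2$ by (4) and $d\le2$ by $(A_2)$, so $p\in S_{sres}$ by Lemma 3. ∎

### 2.2 Regularity via tangents

The following is [IMP14, Theorem 2], with assumption $(A_2)$ removed.

**Theorem 5.** *Assume $(A_1)$ and $(A_3)$ at $p$. The following are equivalent:*

*i. $s_{22}(p)\neq0$ and $p$ is a regular solution of $s_{11}=s_{10}=0$;*

*ii. the curve $f=0$ has a node or an ordinary cusp at $p$.*

*When they hold, $p$ is an ordinary cusp exactly when $\mathcal C_{P\cap Q}$ has a vertical tangent above $p$.*

*Proof.* Each statement implies $d=2$, the first by Lemma 3 and the second by (4). We may therefore assume $d=2$. By the same two results, $p\in S_{sres}$ and $\operatorname{mult}_pf=2$. Let $\ell_0,\ell_1$ be the linear parts of $s_{10},s_{11}$ at $p$. Statement *i* now says that $\ell_0$ and $\ell_1$ are independent.

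**The tangents at $p$.** For each point $q=(0,0,\gamma)$ of $\mathcal C_{P\cap Q}$, set $\lambda_q=\ell_0+\gamma\ell_1$. Then
$$S_1\equiv\lambda_q+(z-\gamma)\,\ell_1\pmod{\langle x,y\rangle^2}.$$
Thus $\lambda_q$ is the differential of $S_1$ at $q$, which by (2) is $U(q)\,\mathrm dP(q)+V(q)\,\mathrm dQ(q)$. Lemma 3 and $(A_1)$ show that $\lambda_q\ne0$.

In $\mathcal O_q=\mathbb C[[t]]$ we have $S_1=0$ and $\langle x,y\rangle=\langle t^{e_q}\rangle$, so
$$\lambda_q\equiv-(z-\gamma)\,\ell_1\pmod{t^{2e_q}}.\tag{5}$$
Hence $\nu_q(\lambda_q)>e_q$, and $\lambda_q$ is the exceptional line in (1). By Lemma 4, *the tangents of $f$ at $p$ are exactly the lines $\lambda_q$.*

**Case 1: $G$ has two simple roots.** Let $q,q'$ be the two points above $p$. At each of them $\langle x,y\rangle=\langle t\rangle$, so the tangent to $\mathcal C_{P\cap Q}$ is not vertical. Since the roots differ, $\lambda_q$ and $\lambda_{q'}$ are independent if and only if $\ell_0$ and $\ell_1$ are. If they are independent, $p$ has two tangents and is a node. If not, $p$ has a single tangent, with $I(\lambda_q)\ge2+2$ by Lemma 4, and is neither a node nor an ordinary cusp.

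**Case 2: $G$ has a double root.** There is one point $q$ above $p$, so $p$ has the single tangent $\lambda_q$ and is not a node. Here $\langle x,y\rangle=\langle t^2\rangle$, while $\langle x,y,z-\gamma\rangle=\langle t\rangle$. So the tangent to $\mathcal C_{P\cap Q}$ is vertical and $\nu_q(z-\gamma)=1$. Using Lemma 4, then (5), then (1), we get
$$p\text{ is an ordinary cusp}\iff\nu_q(\lambda_q)=3\iff\nu_q(\ell_1)=2\iff\ell_1\notin\mathbb C\lambda_q .$$
As $\lambda_q=\ell_0+\gamma\ell_1\neq0$, the last condition says that $\ell_0$ and $\ell_1$ are independent.

In both cases *i* and *ii* are equivalent. When they hold, Case 1 gives a node and no vertical tangent, and Case 2 gives an ordinary cusp and a vertical tangent. ∎

**Remark 6.** The condition $m+n\ge5$ was used only to deduce $(A_3)$ from $s_{22}(p)\neq0$. For $m=n=2$, set $s_{22}=1$, the empty determinant. Both theorems then hold, with the same proofs, at every point satisfying $(A_3)$.

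## References

- [BD12] L. Busé, C. D'Andrea. Singular factors of rational plane curves. *J. Algebra* 357, 2012. arXiv:0912.2723.
- [BM09] L. Busé, B. Mourrain. Explicit factors of some iterated resultants and discriminants. *Math. Comp.* 78, 2009.
- [Ded25] T. Dedieu. Some classical formulæ for curves and surfaces. arXiv:2510.18686, 2025.
- [Eis95] D. Eisenbud. *Commutative Algebra with a View Toward Algebraic Geometry.* Springer, 1995.
- [ElK03] M. El Kahoui. An elementary approach to subresultants theory. *J. Symbolic Comput.* 35, 2003.
- [Ful98] W. Fulton. *Intersection Theory*, second edition. Springer, 1998.
- [IMP14] R. Imbach, G. Moroz, M. Pouget. Numeric certified algorithm for the topology of resultant and discriminant curves. Inria Research Report 8653, arXiv:1412.3290, 2014. Our numbering and comparisons refer to this text. Journal version: A certified numerical algorithm for the topology of resultant and discriminant curves, *J. Symbolic Comput.* 80, 2017.
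- [IMP15] R. Imbach, G. Moroz, M. Pouget. Numeric and certified isolation of the singularities of the projection of a smooth space curve. *MACIS 2015*. hal-01239447.
- [KLMP21] G. Krait, S. Lazard, G. Moroz, M. Pouget. Certified numerical algorithm for isolating the singularities of the plane projection of generic smooth space curves. *J. Comput. Appl. Math.* 394, 2021.
- [Rec13] J. Recknagel. *Topology of planar singular curves resultant of two trivariate polynomials.* Bachelor's thesis, 2013. Cited through [IMP14].
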